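\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\MP}{\mathcal{MP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{\textbf{Asymptotically Optimal Colouring\\[1mm] of Claw-Free Graphs in Polynomial Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a deterministic polynomial-time algorithm that colours every claw-free graph~$G$ with $(1+o(1))\,\chi(G)$ colours. This proves a conjecture of King and Reed, who obtained such an algorithm for quasi-line graphs. We follow the approach that Amini, Esperet and Van den Heuvel used for distance-two colouring: a structural lemma moves the problem into the matching polytope of an auxiliary multigraph, and we return to a colouring by way of an edge-colouring of that multigraph.

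The structural lemma says that the stable sets of size three in a connected claw-free graph with stability number three can exchange vertices in many ways, unless the whole graph is arranged around a circle. Assuming $\mathrm{P}\ne\mathrm{NP}$, we also determine all graphs~$J$ for which the graphs with no induced copy of~$J$ admit an algorithm of this kind.
\end{abstract}

\section{Introduction}

For notions not defined here we refer to~\cite{Sch}. Graphs are finite and simple, multigraphs may have parallel edges, and all colourings are proper. We write $\chi$, $\chi_f$ and~$\alpha$ for the chromatic number, the fractional chromatic number and the stability number of a graph, and $\chi'$ and~$\chi'_f$ for the chromatic index and the fractional chromatic index of a multigraph. A \emph{triad} is a stable set of size three. Algorithms are deterministic, logarithms are to base two, and the constants hidden in $O(\cdot)$ are absolute.

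A graph is \emph{$J$-free} if it has no induced subgraph isomorphic to~$J$, and \emph{claw-free} if it is $K_{1,3}$-free. Line graphs are claw-free, so by a theorem of Holyer~\cite{Hol} it is NP-hard to colour claw-free graphs optimally. On the other hand, a vertex of a claw-free graph has at most two neighbours in any colour class, and hence the greedy algorithm uses fewer than $2\chi$ colours.

Call a colouring algorithm \emph{asymptotically optimal} on a class of graphs if it runs in polynomial time and uses at most $f(\chi(G))$ colours on every graph~$G$ of the class, for some function~$f$ with $f(k)/k\to1$. King and Reed ended their paper on quasi-line graphs with the following conjecture.

\begin{conjecture}[King \& Reed {\cite[Section 7]{KR}}]\label{con}
There is an asymptotically optimal colouring algorithm for claw-free graphs.
\end{conjecture}

We prove this conjecture, with an explicit error term.

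\begin{theorem}\label{main}
There is a polynomial-time algorithm that colours every claw-free graph~$G$ of chromatic number $\chi\ge2$ with at most
\[\chi+O\bigl(\chi/(\log\chi)^{1/200}\bigr)\]
colours. If~$G$ is connected and $\alpha(G)\ge4$, it uses at most $\chi+O(\chi^{0.99})$ colours.
\end{theorem}

Kr\'al', Kratochv\'il, Tuza and Woeginger~\cite{KKTW} showed that $J$-free graphs can be coloured optimally in polynomial time if~$J$ is an induced subgraph of~$P_4$ or of the disjoint union $P_3+K_1$, and that the problem is NP-hard for every other~$J$. When we ask only for asymptotic optimality, the claw is the one graph that changes sides.

\begin{theorem}\label{dich}
Assume $\mathrm{P}\ne\mathrm{NP}$. There is an asymptotically optimal colouring algorithm for $J$-free graphs if and only if~$J$ is an induced subgraph of $P_4$, $P_3+K_1$ or~$K_{1,3}$.
\end{theorem}

Our strategy comes from the work of Amini, Esperet and Van den Heuvel~\cite{AEH} on graphs on surfaces, which in turn builds on Havet \emph{et al.}~\cite{HHMR}. They use a structural lemma to find objects that behave like the edges of a multigraph, check Edmonds' inequalities for that multigraph, and then use the fact that fractional edge-colourings can be made integral at little cost. We do this twice. First the edges are pairs of non-adjacent vertices in a graph with stability number three. Then they are colour classes of the pieces into which a general claw-free graph decomposes.

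Section~\ref{sec-main} proves Theorem~\ref{main} from four lemmas, which are established in Section~\ref{sec-lemmas}. Theorem~\ref{dich} is derived in Section~\ref{sec-dich}. Section~\ref{sec-concl} compares the proof with earlier ones and lists some questions. The last section proves a rounding theorem for matchings that is essentially known, in the deterministic form we need. Before all this, we describe what was known about two special cases.

\subsection{Line Graphs and Quasi-Line Graphs}

Kahn~\cite{Kah} proved that $\chi'=(1+o(1))\,\chi'_f$ for multigraphs. We use the following algorithmic version.

\begin{theorem}[Sanders \& Steurer~\cite{SS}, Scheide~\cite{Sche}]\label{edge}
The edges of a multigraph can be coloured in polynomial time with $\chi'_f+O\bigl(\sqrt{\chi'_f}\,\bigr)$ colours.
\end{theorem}

A graph is \emph{quasi-line} if the neighbourhood of each vertex is the union of two cliques. This class lies between line graphs and claw-free graphs.

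\begin{theorem}[King \& Reed~\cite{KR}]\label{ql}
A quasi-line graph can be coloured in polynomial time with $\chi_f+O(\sqrt{\chi_f}\,)$ colours.
\end{theorem}

King and Reed also announced a bound of $(1+o(1))\,\chi_f$ for stability number at least four; we do not rely on this. No such bound holds for all claw-free graphs, since the complement of~$r$ disjoint 5-cycles has $\chi=3r$ and $\chi_f=\frac52r$. So Conjecture~\ref{con} requires a better estimate of~$\chi$ than~$\chi_f$.

\subsection{Graphs with Stability Number Three}

Colouring a graph with $\alpha\le2$ is a matching problem in its complement. For $\alpha\le3$ it is a covering problem with sets of size three, for which Duh and F\"urer~\cite{DF} gave a $\frac43$-approximation. The exact complexity for claw-free graphs with $\alpha\le3$ is one of the cases left open by Lozin and Malyshev~\cite{LM}; see Preissmann, Robin and Trotignon~\cite{PRT} for partial results. These graphs are the main difficulty in our proof. They have at most $3\chi$ vertices, so exhaustive search deals with bounded~$\chi$, and Theorem~\ref{main} gives an approximation scheme with no additive term.

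\begin{corollary}
For every $\varepsilon>0$, claw-free graphs with $\alpha\le3$ can be coloured with at most $(1+\varepsilon)\,\chi$ colours, in time bounded by a polynomial whose degree does not depend on~$\varepsilon$.
\end{corollary}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

By a result of Tarjan~\cite{Tar}, a graph can be decomposed in polynomial time into connected induced subgraphs without clique cutsets, in such a way that $k$-colourings of these subgraphs combine into a $k$-colouring of the graph. So it suffices to colour connected claw-free graphs without clique cutsets.

\subsection{Compositions of Strips}

A \emph{strip} is a graph with one or two distinguished cliques, called its \emph{ends}; the ends may intersect. To form a \emph{composition} of vertex-disjoint strips, partition the family of all their ends into classes, called \emph{hubs}, and turn the union of the ends in each hub into a clique. A connected strip is \emph{layered} if, for each end~$A$ and each $i\ge1$, the vertices at distance~$i$ from~$A$ form a clique. (In~\cite{FOS} such a strip is called distance simplicial with respect to its ends.)

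We need the following algorithmic relative of the structure theorem of Chudnovsky and Seymour~\cite{CS}.

\begin{theorem}[Faenza, Oriolo \& Stauffer~\cite{FOS}]\label{fos}
Let~$G$ be a connected claw-free graph with $\alpha(G)\ge4$ that is not quasi-line. In polynomial time one can write~$G$ as a composition of at least two strips, each of which is layered or has stability number at most three.
\end{theorem}

\begin{corollary}\label{strips}
Let~$G$ be a connected claw-free graph that has no clique cutset and is not quasi-line. In polynomial time one can write~$G$ as a composition in which each strip~$S$ is an induced subgraph of~$G$, has two (possibly empty) ends in different hubs, and either has $\alpha(S)\le3$ or is layered with disjoint ends.
\end{corollary}

\begin{proof}
If $\alpha(G)\le3$, take one strip with two empty ends. Otherwise apply Theorem~\ref{fos}. If all ends of a strip~$S$ lie in one hub, then their union~$K$ is a clique of~$G$ separating $V(S)\setminus K$ from the other strips. So $V(S)=K$, and we replace~$S$ by $G[K]$, with end~$K$ and an empty second end in a new hub. Now all strips are induced subgraphs. Suppose a layered strip~$S$ has intersecting ends $A,B$. Then all of~$B$ is within distance one of~$A$. As the clique at distance two from~$A$ is not a cutset of~$G$, no vertex of~$S$ is at distance three from~$A$. Hence~$S$ is covered by three cliques.
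\end{proof}

\subsection{The Matching Polytope and Covers}

The \emph{matching polytope} $\MP(H)$ of a multigraph~$H$ is the convex hull of the incidence vectors of its matchings.

\begin{theorem}[Edmonds~\cite{Edm}]\label{edm}
A non-negative vector~$x$ lies in $\MP(H)$ if and only if $\sum_{e\ni v}x_e\le1$ for every vertex~$v$, and $\sum_{e\in E(H[W])}x_e\le\frac12(|W|-1)$ for every vertex set~$W$ of odd size at least three.
\end{theorem}

These inequalities can be separated in polynomial time. So a linear program consisting of them and of polynomially many further constraints can be solved in polynomial time~\cite{Sch}. Also, if~$\mu$ is an integer vector in $\kappa\,\MP(H)$, then the multigraph with~$\mu_e$ copies of each edge~$e$ has $\chi'_f\le\kappa$.

A \emph{system} $(F,\cT,A,B)$ consists of a graph~$F$, a family~$\cT$ of triangles of~$F$, and two stable sets $A,B$ of~$F$. Throughout this subsection $n=|V(F)|$. A \emph{cover} is a partition of $V(F)$ into single vertices, edges of~$F$ and members of~$\cT$. Its \emph{profile} is the vector $(\pi_1,\pi_2,\pi_3)$, where~$\pi_1$ is the number of parts, $\pi_2$ is the number of triangles, and~$\pi_3$ is the number of parts that meet both~$A$ and~$B$.

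If~$S$ is a graph with $\alpha(S)\le3$ and $A,B$ are cliques of~$S$, then the \emph{system of~$S$} is obtained by taking for~$F$ the complement of~$S$ and for~$\cT$ all triads of~$S$. Its covers are the colourings of~$S$.

Let~$Y$ be the set of pairs $(e,v)$, with~$e$ an edge and~$v$ a vertex, such that $e\cup\{v\}\in\cT$. We take variables~$x_e$ for $e\in E(F)$ and $y_{e,v}$ for $(e,v)\in Y$, and write $p_v=1-\sum_{e\ni v}x_e$. The polytope~$\cQ$ is defined by the following conditions.
\begin{itemize}
\item[(Q1)] $x\in\MP(F)$ and $y\ge0$.
\item[(Q2)] $\sum_v y_{e,v}\le x_e$ for every~$e$, and $\sum_e y_{e,v}\le p_v$ for every~$v$.
\item[(Q3)] $y_{e,v}\le x_e/\lfloor n^{0.9}\rfloor$ for every $(e,v)\in Y$.
\end{itemize}
An integer point satisfying (Q1) and~(Q2) describes a cover: take the matching~$x$, and add the unmatched vertex~$v$ to the edge~$e$ whenever $y_{e,v}=1$. Let~$E'$ be the set of edges joining a vertex of~$A$ to a vertex of~$B$. Let~$Y'$ be the set of $(e,v)\in Y$ such that~$v$ lies in one of $A,B$ and~$e$ meets the other. Since~$A$ and~$B$ are stable in~$F$, the profile of this cover is
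\begin{equation}\label{profile}
\Bigl(\,n-\sum_{E(F)}x_e-\sum_Y y_{e,v},\quad \sum_Y y_{e,v},\quad |A\cap B|+\sum_{E'}x_e+\sum_{Y'}y_{e,v}\Bigr).
\end{equation}
We use this affine expression to define the profile of any point $(x,y)$. Condition~(Q3) forces an edge to spread its choice of a third vertex, and this is what makes rounding possible.

\begin{lemma}\label{round}
Given a system and a rational point of~$\cQ$, we can find in polynomial time a cover whose profile differs from that of the point by $O(n^{0.99})$.
\end{lemma}

The converse needs a hypothesis. A triangle~$T$ is \emph{labelled} if its vertices have been named $T^a$, $a\in\ZZ_3$. For disjoint labelled $T,U\in\cT$, we say that~$U$ \emph{supplies~$T$} (at~$a$) if there is an index~$a$ such that $(T\setminus\{T^a\})\cup\{U^a\}\in\cT$, and each of $A,B$ contains either both or neither of $T^a,U^a$. A cover is \emph{$\rho$-exchangeable} if its triangles can be labelled so that, in every set of more than~$\rho$ of them, one supplies another.

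\begin{lemma}\label{relax}
If a cover is $\rho$-exchangeable with $\rho\le n^{0.01}$, then some point of~$\cQ$ has a profile differing from that of the cover by $O(n^{0.99})$.
\end{lemma}

\subsection{Rings}

The \emph{ring of order~$m$} is the graph on $\ZZ_{3m}$ in which two distinct vertices are adjacent if their cyclic distance is less than~$m$. Writing $(a,i)$ for $am+i$, where $a\in\ZZ_3$ and $0\le i<m$, it consists of three cliques, one for each~$a$, with $(a,i)$ adjacent to $(a+1,j)$ exactly when $j<i$. A graph \emph{contains} a ring if it has the ring as an induced subgraph.

Our two structural lemmas say that rings are the only obstruction to exchanging vertices, and that one large ring controls the whole graph.

\begin{lemma}\label{ramsey}
There is a constant~$\rho_0$ with the following property. Let~$S$ be a claw-free graph with $\alpha(S)\le3$ that contains no ring of order~$50$, and let $A,B$ be cliques of~$S$. Then in every set of more than~$\rho_0$ disjoint labelled triads, one supplies another in the system of~$S$.
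\end{lemma}

Given a map $\varphi:V(G)\to\ZZ_{3m}$, we call $\varphi(v)$ the \emph{position} of~$v$, and $\varphi(v)\bmod m$ its \emph{residue}. A \emph{window} is the set of vertices whose residues lie among fifteen given consecutive elements of~$\ZZ_m$. A vertex is \emph{active} if it belongs to a triad of~$G$.

\begin{lemma}\label{ring}
Let~$G$ be a connected claw-free graph that contains a ring of order~$50$. Then $\alpha(G)=3$, and in polynomial time we can find $m\ge50$ and $\varphi:V(G)\to\ZZ_{3m}$ with the following properties.
\begin{itemize}
\item[\rm(R1)] Two vertices whose positions have cyclic distance at most $m-8$ are adjacent.
\item[\rm(R2)] Two vertices whose positions have cyclic distance at least $m+15$ are non-adjacent, provided one of them is active.
\item[\rm(R3)] Every triad lies in a window, and no window contains a ring of order~$50$.
\end{itemize}
\end{lemma}

Now let~$G$ be a connected claw-free graph without a clique cutset, and put $\chi=\chi(G)$. We test by exhaustive search whether~$G$ contains a ring of order~$50$.

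\subsubsection{The graph contains a ring of order 50}\label{sec-ring}

Apply Lemma~\ref{ring}. Let $n=|V(G)|$, so that $\chi\le n\le3\chi$. We may assume that~$n$ is large. Put $L=\lfloor(\log n)^{1/200}\rfloor$. We will colour~$G$ with $\chi+O(n/L)$ colours. All systems in this case have $A=B=\varnothing$. By (R3), Lemma~\ref{ramsey} and the pigeonhole principle:
\begin{itemize}
\item[$(*)$] among more than $r\rho_0$ disjoint labelled triads, each contained in one of~$r$ given windows, one supplies another.
\end{itemize}
If $m\le L$, then every colouring of~$G$ is $L\rho_0$-exchangeable. We minimise~$\pi_1$ over~$\cQ$ and round the solution, and we are done by Lemmas~\ref{relax} and~\ref{round}. So assume $m>L$.

Partition~$\ZZ_m$ into intervals of length between~$L$ and~$2L$. In each interval choose fourteen consecutive residues carrying as few vertices as possible, and delete those vertices. This removes $O(n/L)$ vertices, and each of them gets a colour of its own. After adding a constant to~$\varphi$, we may assume that $m-14,\dots,m-1$ are deleted residues.

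The other residues form runs of length at most~$4L$ in $[0,m-15]$. The vertices belonging to one run form a \emph{cell}, and cells are ordered by their residues. Put $D=\lceil n/L\rceil$. A cell with more than~$D$ vertices is a \emph{heavy chunk}. Between heavy chunks, merge consecutive cells greedily into \emph{light chunks} with at most~$D$ vertices. This gives $O(L)$ chunks $V_1,V_2,\ldots$, in order. For $a\in\ZZ_3$, let~$V_i^a$ be the set of vertices of~$V_i$ with position in $[am,\,am+m-15]$, and let $V^a=\bigcup_iV_i^a$.

\begin{claim}\label{chain}
Each~$V^a$ is a clique. Let $u\in V_i^a$ and $v\in V_j^{a+1}$. If $i>j$, then $u,v$ are adjacent. If $i<j$ and one of $u,v$ is active, then they are non-adjacent. Every triad of undeleted vertices lies in one cell.
\end{claim}

\begin{proof}
The first statement follows from~(R1). Residues in different cells differ by at least~$15$. So $\varphi(v)-\varphi(u)$ lies in $[15,\,m-15]$ if the cell of~$u$ comes after that of~$v$, and in $[m+15,\,2m-15]$ if it comes before. Now apply (R1) and~(R2). A triad has one vertex in each~$V^a$. Its vertex in~$V^a$ is in no later cell than its vertex in $V^{a+1}$, for all $a\in\ZZ_3$, so the three cells coincide.
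\end{proof}

Let~$\nu_i$ be the maximum number of disjoint triads in~$V_i$.

\begin{claim}\label{packing}
In polynomial time we can find a family~$\cT_i$ of disjoint triads in each light chunk~$V_i$, such that $\sum_i(\nu_i-|\cT_i|)=O(n/L)$, the sum being over the light chunks.
\end{claim}

\begin{proof}
By Claim~\ref{chain}, we can treat the cells separately. Consider a cell with~$s$ vertices. If $s\le\log n$, we find a largest family by dynamic programming over its subsets. Otherwise $s^{0.01}\ge L^2$, while by~$(*)$ every colouring of the cell is $O(L)$-exchangeable. Maximise~$\pi_2$ over the polytope~$\cQ$ of the cell, and round. By Lemmas~\ref{relax} and~\ref{round}, we miss the optimum by $O(s^{0.99})=O(s/L)$.
\end{proof}

We define a new system on the undeleted vertices. The graph~$F^*$ has as edges the non-adjacent pairs of~$G$, together with all pairs $u\in V_i^a$, $v\in V_i^{a+1}$ such that~$V_i$ is light and one of $u,v$ is active. For a light chunk~$V_i$, let~$W_i^a$ be the set of vertices of~$V_i^a$ covered by~$\cT_i$. The family~$\cT^*$ consists of the triads of~$G$ in heavy chunks and, for each light chunk~$V_i$, all triples with one vertex in each of $W_i^0,W_i^1,W_i^2$. These are triangles of~$F^*$.

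By Claim~\ref{chain}, if~$V_i$ is light, then every active vertex of~$V_i^a$ has the same neighbourhood in~$F^*$, namely
\[\bigcup_{j\ge i}V_j^{a+1}\;\cup\;\bigcup_{j\le i}V_j^{a-1}.\]
So any permutation of these vertices is an automorphism of~$F^*$. Call a product of such permutations a \emph{relocation}. Suppose that in each light chunk~$V_i$ we have at most $|\cT_i|$ disjoint triples of active vertices, each meeting all of $V^0,V^1,V^2$. Then some relocation maps all these triples to members of the families~$\cT_i$.

\begin{claim}\label{there}
The system $(F^*,\cT^*,\varnothing,\varnothing)$ has an $O(L^2)$-exchangeable cover with at most $\chi+O(n/L)$ parts.
\end{claim}

\begin{proof}
Restrict an optimal colouring of~$G$ to the undeleted vertices. In each light chunk~$V_i$, break triads into single vertices until at most $|\cT_i|$ remain. By Claim~\ref{packing} this adds $O(n/L)$ parts. Relocate the remaining triads of the light chunks to members of the families~$\cT_i$. The result is a cover. Label each triangle~$T$ so that $T^a\in V^a$. Any two triangles in the same light chunk supply each other, and~$(*)$ applies to each heavy chunk with $r=O(L)$. The claim follows, as there are $O(L)$ chunks.
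\end{proof}

By Lemmas~\ref{relax} and~\ref{round}, minimising~$\pi_1$ and rounding gives a cover of this system with at most $\chi+O(n/L)$ parts. It has at most $|\cT_i|$ triangles in a light chunk~$V_i$. So after a relocation all its triangles are triads of~$G$.

It remains to repair the parts of size two that are edges of~$G$. Each of them lies in a light chunk and can be written $uv$, with $u\in V^a$ active and $v\in V^b$, $b\ne a$. We treat the six choices of $(a,b)$ separately. List the corresponding parts as $u_1v_1,\dots,u_sv_s$, in increasing order of chunks if $b=a+1$, and in decreasing order if $b=a-1$. Replace them by the pairs $u_lv_{l+D}$, for $1\le l\le s-D$, and leave their other vertices single. A light chunk has at most~$D$ vertices, so $u_l$ and $v_{l+D}$ lie in different chunks, and they are non-adjacent by Claim~\ref{chain}. We have added at most~$6D$ parts in total, and we have the required colouring of~$G$.

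\subsubsection{The graph contains no ring of order 50}

In this case we will use $\chi+O(\chi^{0.99})$ colours. If~$G$ is quasi-line, Theorem~\ref{ql} does this. Otherwise apply Corollary~\ref{strips}. The \emph{overlap} of a colouring of a strip is the number of colours that appear on both ends. We first show how to colour one strip with an almost prescribed overlap.

\begin{lemma}\label{onestrip}
There are a constant~$C$ and a polynomial-time algorithm with the following property, where $d(k)=\lceil Ck^{0.99}\rceil$. Let~$S$ be one of the strips, and let $k,j$ be integers such that~$S$ has a $k$-colouring with overlap at most~$j$ and a $k$-colouring with overlap at least~$j$. Given $S,k,j$, the algorithm finds a colouring of~$S$ with at most $k+d(k)$ colours and with overlap in $[\,j-d(k),\,j\,]$.
\end{lemma}

\begin{proof}
Let $A,B$ be the ends. It is enough to find a colouring with $k+O(k^{0.99})$ colours whose overlap is within $O(k^{0.99})$ of~$j$. Indeed, $j\ge|A\cap B|$, so as long as the overlap exceeds~$j$, we can lower it by one by giving a new colour to a vertex of $A\setminus B$. Fix a convex combination of the two given $k$-colourings for which the average overlap is~$j$.

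Suppose $\alpha(S)\le3$, so that~$S$ has at most~$3k$ vertices. By Lemma~\ref{ramsey}, both colourings are $\rho_0$-exchangeable. So each is within $O(k^{0.99})$ in profile of a point of~$\cQ$. (This is Lemma~\ref{relax} if~$S$ has at least $\rho_0^{100}$ vertices; otherwise take the origin.) Since~$\cQ$ is convex, the minimum of $\max\{\pi_1-k,\,|\pi_3-j|\}$ over~$\cQ$ is $O(k^{0.99})$. We find a minimiser and apply Lemma~\ref{round}.

Now suppose~$S$ is layered and $A\cap B=\varnothing$. Add disjoint sets $A',B',R$ of new vertices, with
\[|A'|=|B|-j,\qquad |B'|=|A|-j,\qquad |R|=k-|A|-|B|+j.\]
The two given colourings show that these numbers are non-negative. Form~$S'$ by turning $A\cup A'\cup R$, $B\cup B'\cup R$ and $A'\cup B'\cup R$ into cliques.

We check that~$S'$ is quasi-line. The first two of these cliques cover the neighbourhood of each new vertex. The neighbourhood of a vertex of~$A$ is covered by $A\cup A'\cup R$ and the clique of vertices of~$S$ at distance one from~$A$; the same argument applies to~$B$. Any other vertex~$v$ is at some distance $i\ge1$ from~$A$ in~$S$. Its neighbours at distance $i-1$, $i$ and $i+1$ from~$A$ form cliques $N^-$, $N^0$ and~$N^+$. As~$v$ is not the centre of a claw, each vertex of~$N^0$ is complete to~$N^-$ or to~$N^+$. This gives two cliques covering the neighbourhood of~$v$.

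Our convex combination is a fractional colouring of~$S$ of total weight~$k$, counting empty colour classes. The classes meeting only the end~$B$, only the end~$A$, and neither end have total weight $|A'|$, $|B'|$ and~$|R|$, respectively. Adding to each such class a uniformly chosen vertex of $A'$, $B'$ or~$R$, respectively, shows that $\chi_f(S')\le k$. So Theorem~\ref{ql} colours~$S'$ with at most $k+r$ colours, where $r=O(\sqrt k\,)$.

Let~$j'$ be the overlap of this colouring on~$S$. No colour of $A\cup B$ appears on~$R$, so $|A|+|B|-j'+|R|\le k+r$. No colour common to~$A$ and~$B$ appears on the clique $A'\cup B'\cup R$, so $j'+(k-j)\le k+r$. Hence $|j'-j|\le r$.
\end{proof}

\subsection{The Reduction to Edge-Colouring}

We continue with the last case, and choose the overlaps of all strips together. Define a multigraph~$H$ whose vertices are the hubs and one new vertex~$w_S$ for each strip~$S$. If~$S$ has ends $A_S,B_S$ in the hubs $u_S,v_S$, then it contributes three edges $u_Sv_S$, $u_Sw_S$ and $v_Sw_S$. For a real vector $j=(j_S)$, let $\mu(j)$ give these edges the weights
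\[j_S,\qquad |A_S|-j_S,\qquad |B_S|-j_S.\]

Let~$j^*$ be the vector of overlaps of an optimal colouring of~$G$. Each colour selects from a strip~$S$ the first, second or third of its edges if it appears on both ends, only on~$A_S$, or only on~$B_S$. The selected edges form a matching, because the ends in a hub form a clique. Summing over the colours gives $\mu(j^*)\in\chi\,\MP(H)$.

A hub may meet very many strips, so errors in the overlaps could accumulate. The next claim shows that downward errors do not.

\begin{claim}\label{down}
If $\mu(j)\in\kappa\,\MP(H)$ and $\max\{0,\,j_S-d\}\le j'_S\le j_S$ for all~$S$, then $\mu(j')\in(\kappa+3d)\,\MP(H)$.
\end{claim}

\begin{proof}
We use Theorem~\ref{edm}. The weights stay non-negative. The total weight at a hub does not change, and that at~$w_S$ grows by at most~$d$. Let~$W$ be a set of at least three vertices. The weight inside~$W$ of the edges of a strip~$S$ does not grow if $w_S\notin W$, and grows by at most~$d$ if $w_S\in W$. So the weight inside~$W$ grows by at most $d\,|W|\le3d\cdot\frac12(|W|-1)$.
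\end{proof}

The algorithm runs the following steps for each $k=1,\dots,|V(G)|$, and returns the best colouring found. We analyse the run with $k=\chi$. Put $k'=k+d(k)$.

For each strip~$S$, run the algorithm of Lemma~\ref{onestrip} with parameter~$k$ and every $j\in\{0,\dots,|A_S|\}$. Keep the outputs that are colourings with at most~$k'$ colours, and let~$I_S$ be the smallest real interval containing their overlaps. The call with $j=j^*_S$ shows that~$I_S$ contains a number in $[\,j_S^*-d(k),\,j_S^*\,]$. So by Claim~\ref{down}, the linear program
\[j_S\in I_S\ \text{ for all }S,\qquad \mu(j)\in(k+3d(k))\,\MP(H)\]
is feasible. Compute a solution~$j$.

Each $\lfloor j_S\rfloor$ lies between the overlaps of two $k'$-colourings of~$S$. So a second use of Lemma~\ref{onestrip} gives a colouring~$c_S$ of~$S$ with at most $k'+d(k')$ colours and with overlap $j'_S\in[\,j_S-d(k')-1,\,j_S\,]$. By Claim~\ref{down}, the multigraph with edge multiplicities $\mu(j')$ has fractional chromatic index at most $k+O(k^{0.99})$. Colour its edges using Theorem~\ref{edge}, from a palette of $k+O(k^{0.99})$ colours that has size at least $k'+d(k')$.

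The edges belonging to one strip~$S$ are pairwise adjacent, so their colours are distinct. Give the classes of~$c_S$ that meet both ends, only~$A_S$, or only~$B_S$ the colours of the copies of $u_Sv_S$, $u_Sw_S$ or $v_Sw_S$, respectively. Give the other classes of~$c_S$ distinct colours from the rest of the palette. The colours on an end of~$S$ are now those of the edges of~$S$ at the corresponding hub. Hence different ends in a hub have no colour in common, and we have a colouring of~$G$ with $\chi+O(\chi^{0.99})$ colours.

This proves the first statement of Theorem~\ref{main}. A connected claw-free graph with $\alpha\ge4$ contains no ring of order~$50$, by Lemma~\ref{ring}. The same then holds for its induced subgraphs, and the second statement follows.\qed

\section{Proofs of the Main Lemmas}\label{sec-lemmas}

\subsection{Proof of Lemma~\ref{round}}

We use the following result, which is proved in Section~\ref{sec-disc}.

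\begin{theorem}\label{disc}
Let~$F$ be a graph with at most~$n$ vertices and let $x\in\MP(F)$ be rational. Given at most~$n^3$ affine functions on $\mathbb{R}^{E(F)}$, in which all variables have rational coefficients in $[-1,1]$, we can find in polynomial time a matching~$M$ such that the values of each function at~$x$ and at the incidence vector of~$M$ differ by $O(n^{0.7})$.
\end{theorem}

Let $(x,y)\in\cQ$, and assume that~$n$ is large. Set $y_{e,v}=0$ whenever $p_v<n^{-0.05}$. The point stays in~$\cQ$, and by~(Q2) its profile changes by $O(n^{0.95})$. Put $g(e,v)=y_{e,v}/(x_ep_v)$ if $y_{e,v}>0$, and $g(e,v)=0$ otherwise. By~(Q3) we have $g(e,v)=O(n^{-0.85})$. For $Z\in\{Y,Y'\}$, let
\[h_Z(e)=\sum_{v:\,(e,v)\in Z}g(e,v)\,p_v.\]
Then $h_Z(e)\le1$ by~(Q2), and $\sum_e h_Z(e)\,x_e=\sum_Z y_{e,v}$.

For $\xi\in\mathbb{R}^{E(F)}$, write $p_v(\xi)=1-\sum_{e\ni v}\xi_e$. Consider the following affine functions of~$\xi$:
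\begin{itemize}
\item[(a)] $\sum_{v:\,(e,v)\in Z}g(e,v)\,p_v(\xi)$, for each edge~$e$ and each $Z\in\{Y,Y'\}$;
\item[(b)] $\sum_e g(e,v)\,\xi_e$, for each vertex~$v$;
\item[(c)] $\sum_e h_Y(e)\,\xi_e$, \ $\sum_e h_{Y'}(e)\,\xi_e$, \ $\sum_e\xi_e$ \ and \ $\sum_{e\in E'}\xi_e$.
\end{itemize}
At $\xi=x$, the functions in (a) and~(b) have value at most one, by~(Q2). The coefficients of their variables are $O(n^{-0.85})$. After scaling, Theorem~\ref{disc} therefore gives a matching~$M$ that reproduces the values in (a) and~(b) up to $O(n^{-0.15})$, and those in~(c) up to $O(n^{0.7})$.

Let~$U$ be the set of vertices missed by~$M$. Let~$K$ be the bipartite graph with sides~$M$ and~$U$ in which~$e$ is adjacent to~$v$ if $(e,v)\in Y$, and give this edge the weight $g(e,v)$. By (a) and~(b), the total weight at every vertex of~$K$ is at most $1+O(n^{-0.15})$. By (a) and~(c), for $Z\in\{Y,Y'\}$ the total weight of the edges of~$K$ in~$Z$ is
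\[\sum_{e\in M}\bigl(h_Z(e)+O(n^{-0.15})\bigr)\;=\;\sum_Z y_{e,v}+O(n^{0.85}).\]
Since~$K$ is bipartite, dividing the weights by $1+O(n^{-0.15})$ gives a point of $\MP(K)$. This changes the two totals by $O(n^{0.85})$. A second use of Theorem~\ref{disc} gives a matching~$M'$ of~$K$ with $|M'\cap Z|=\sum_Z y_{e,v}+O(n^{0.85})$ for both choices of~$Z$. The incidence vectors of~$M$ and~$M'$ satisfy (Q1) and~(Q2), and by~\eqref{profile} they describe the required cover.\qed

\subsection{Proof of Lemma~\ref{relax}}

Assume that~$n$ is large, and put $h=\lceil n^{0.01}\rceil\ge\rho$. Let~$\tau$ be the number of triangles in the cover. If $\tau<n/h$, let~$x$ be the incidence vector of the parts of size two and let $y=0$; this point has the required profile. So assume $\tau\ge n/h$.

For $a\in\ZZ_3$, let~$D_a$ be the digraph on the triangles of the cover that has an arc from~$T$ to~$U$ if~$U$ supplies~$T$ at~$a$.

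\begin{claim}
Every set of more than~$h^4$ triangles of the cover contains a directed path on~$h$ vertices in one of $D_0,D_1,D_2$.
\end{claim}

\begin{proof}
Otherwise, by the Gallai--Roy Theorem, each of the three digraphs has an $h$-colouring on this set. More than $h\ge\rho$ triangles get the same three colours, and none of them supplies another.
\end{proof}

Order the triangles uniformly at random, and cut the order into groups of size~$h^5$, with one smaller group if necessary. From each group remove disjoint paths as in the claim until at most~$h^4$ triangles are left. For each removed path $T_1,\dots,T_h$, say in~$D_a$, and each $i<h$, take the edge $T_i\setminus\{T_i^a\}$ and add the vertex $T_{i+1}^a$ to it. All other vertices of the old triangles become single vertices, and the old parts of size at most two are kept.

This defines a random integer point satisfying (Q1) and~(Q2). The new triangle made from~$T_i$ meets~$A$ and~$B$ exactly as~$T_i$ does. The number of old triangles that are not replaced in this way is at most
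\[\tau/h+(\tau/h^5+1)\,h^4\;=\;O(n/h).\]
So the profile changes by $O(n/h)$. Let $(x,y)$ be the expectation of the random point. It satisfies (Q1) and~(Q2), and its profile is within $O(n/h)$ of that of the cover.

If $y_{e,v}>0$, then~$e$ lies in an old triangle and~$v$ lies in a different one. The vertex~$v$ can be added to~$e$ only if these two triangles are in the same group. Hence $y_{e,v}\le h^5/\tau\le h^6/n$. Now set $y_{e,v}=0$ whenever $x_e<1/h$. The old triangles contain at most~$n$ edges, so by~(Q2) this changes the profile by $O(n/h)$. Afterwards $y_{e,v}\le h^7x_e/n\le n^{-0.9}x_e$ for all $(e,v)\in Y$, so~(Q3) holds.\qed

\subsection{Proof of Lemma~\ref{ramsey}}

If~$\rho_0$ is large enough, the pigeonhole principle and Ramsey's Theorem give triads $T_1,\dots,T_{50}$ in our set with two properties. Whether~$T_i^a$ belongs to~$A$, and whether it belongs to~$B$, depends only on~$a$. For $j<i$, whether~$T_i^a$ is adjacent to~$T_j^b$ depends only on $(a,b)$.

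Since $\alpha(S)\le3$, each set $\{T_1^a,\dots,T_{50}^a\}$ is a clique. Define a digraph on~$\ZZ_3$ with an arc from~$a$ to $b\ne a$ if~$T_i^a$ is adjacent to~$T_j^b$ for $j<i$. No vertex of~$S$ is adjacent to all three vertices of a triad, so all in-degrees and out-degrees are at most one. If all out-degrees equal one, the digraph is a directed 3-cycle, and the fifty triads induce a ring of order~$50$. So some~$a$ has out-degree zero. Then~$T_2^a$ has no neighbour in $T_1\setminus\{T_1^a\}$, which means that~$T_2$ supplies~$T_1$.\qed

\subsection{Proof of Lemma~\ref{ring}}

Let~$R$ be an induced ring in~$G$ of order $m\ge50$, with vertex set $\ZZ_{3m}$. We write $N[u]$ for the closed neighbourhood of~$u$ in~$G$.

\begin{claim}\label{position}
For every vertex~$u$ of~$G$ there is a $\varphi(u)\in\ZZ_{3m}$ such that $N[u]$ contains all vertices of~$R$ at cyclic distance at most $m-2$ from $\varphi(u)$, and at most three other vertices of~$R$. For~$u$ in~$R$ we can take $\varphi(u)=u$.
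\end{claim}

\begin{proof}
The last statement is clear. Let~$u$ be a vertex outside~$R$ whose set~$X$ of neighbours in~$R$ is not empty. As~$G$ is claw-free, we have:
\begin{itemize}
\item[(i)] $X$ contains no set $\{i,\,i+m,\,i+2m\}$; in particular $|X|\le2m$.
\item[(ii)] If $v\in X$, then any two elements of $[v-m+1,\,v+m-1]\setminus X$ differ, as integers, by less than~$m$.
\end{itemize}
Indeed, a violation of~(i) gives a claw with centre~$u$, and a violation of~(ii) gives one with centre~$v$.

Let $[a,b]$ be a longest interval contained in~$X$, and let $\ell=b-a+1$. By~(ii), $X$ contains two intervals (one possibly empty) of total size at least $m-1$, so $\ell\ge3$.

Suppose $\ell\le m-1$. Since $a-1\notin X$, (ii) with $v=b$ gives $[a+m-1,\,b+m-1]\subseteq X$. This is again a longest interval, so in the same way $[a+2m-2,\,b+2m-2]\subseteq X$. But then $a,\,a+m,\,a+2m\in X$, contrary to~(i). If $m\le\ell\le2m-3$, then $a-1$ and $b+1$ violate~(ii) for $v=a+m-2$. So $\ell\ge2m-2$. Let $\varphi(u)$ be the centre of an interval of size $2m-3$ in~$X$. By~(i), $X$ has at most three further elements.

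In particular, $u$ has two non-adjacent neighbours in~$R$. So every neighbour of~$u$ has a neighbour in~$R$, as otherwise~$u$ is the centre of a claw. Since~$G$ is connected, we have dealt with all vertices.
\end{proof}

To prove~(R1), suppose that $u,v$ are distinct and non-adjacent, with $\varphi(u)=0$ and $\varphi(v)=r\in[0,\,m-8]$. The vertex $w=m-2$ of~$R$ lies in $N[u]\cap N[v]$, so it is a common neighbour of~$u$ and~$v$. The interval $[r+m-1,\,2m-3]$ consists of at least seven neighbours of~$w$, all at cyclic distance at least $m-1$ from both~$0$ and~$r$. By Claim~\ref{position}, one of them lies outside $N[u]\cup N[v]$. This gives a claw with centre~$w$, a contradiction.

By~(R1), the gaps between cyclically consecutive positions of a stable set are at least $m-7$. As $4(m-7)>3m$, we get $\alpha(G)=3$. The three gaps of a triad lie in $[m-7,\,m+14]$, and so the triad lies in a window.

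For~(R2), let $\{u,u',u''\}$ be a triad. We may assume that
\[\varphi(u)=0,\qquad\varphi(u')\in[m-7,\,m+14],\qquad\varphi(u'')\in[2m-14,\,2m+7].\]
By~(R1), a vertex~$v$ with $\varphi(v)\in[m+15,\,2m-15]$ is adjacent to~$u'$ and~$u''$. So it is not adjacent to~$u$.

Finally, suppose that some window, say the one with residues $0,\dots,14$, contains a ring~$R'$ of order~$50$. Let~$X^a$ be the set of vertices of~$R'$ with position in $[am,\,am+14]$. These three sets are cliques, by~(R1). Every clique of~$R'$ lies within fifty consecutive vertices of~$R'$. Hence, after rotating and possibly reflecting the numbering of~$R'$, the set~$X^a$ consists of its vertices $(a,0),\dots,(a,49)$.

Let~$R^a$ be the interval $[am+29,\,am+m-15]$ of~$R$. By~(R1) it is complete to $X^a\cup X^{a+1}$, and by~(R2) it has no neighbour in $X^{a+2}$. So each $X^a\cup R^a$ is a clique. If we order it with~$X^a$ first, then its $i$th vertex is adjacent to the $j$th vertex of $X^{a+1}\cup R^{a+1}$ exactly when $j<i$. Thus these three cliques induce a ring of order $50+(m-43)>m$.

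The algorithm starts with a ring of order~$50$, computes~$\varphi$, and searches the windows exhaustively. Whenever it finds a ring of order~$50$ in a window, it replaces~$R$ by the larger ring above and starts again. After at most $|V(G)|$ rounds, (R3) holds.\qed

\section{Proof of Theorem~\ref{dich}}\label{sec-dich}

The algorithms are provided by~\cite{KKTW} and Theorem~\ref{main}. For the converse, let~$J$ be a graph that is not an induced subgraph of $P_4$, $P_3+K_1$ or~$K_{1,3}$. Suppose that a polynomial-time algorithm colours $J$-free graphs with at most $f(\chi)$ colours, where $f(k)/k\to1$. Both reductions below use standard tools.

\medskip\noindent
\textbf{Case 1.}\quad $J$ contains a cycle.

\noindent
Choose~$r$ such that $f(k)<4r$ for all $k\le3r$. Given a graph~$\Gamma$, let~$\Gamma_r$ be the complete join of~$r$ copies of~$\Gamma$, so that $\chi(\Gamma_r)=r\chi(\Gamma)$. Kun~\cite{Kun} proved that, for fixed~$g$ and~$t$, any graph can be transformed in polynomial time into a graph of girth more than~$g$ that has homomorphisms to exactly the same graphs on at most~$t$ vertices. Apply this to~$\Gamma_r$ with $g=|V(J)|$ and $t=4r$. The resulting graph is $J$-free. Its chromatic number is at most~$3r$ if~$\Gamma$ is 3-colourable, and at least~$4r$ otherwise. So the algorithm decides whether~$\Gamma$ is 3-colourable, and $\mathrm{P}=\mathrm{NP}$.

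\medskip\noindent
\textbf{Case 2.}\quad $J$ is a forest.

\noindent
By our assumption, $J$ has at least four vertices. It has four vertices inducing a graph of maximum degree at most one. If $|V(J)|=4$, this holds because the other three forests on four vertices are excluded. Otherwise it holds because every forest on five vertices has a vertex whose removal leaves components of size at most two. Hence the complement of~$J$ has a 4-cycle, not necessarily induced.

Let~$\Gamma$ be a cubic graph with~$N$ edges and vertex cover number~$t$, so that $N\le3t$. Subdividing every edge twice gives a graph~$\Gamma'$ with girth at least nine, maximum degree three, and vertex cover number $t+N$. The line graph of~$\Gamma'$ has no 4-cycle, so its complement~$G$ is $J$-free. The stable sets of~$G$ are the sets of edges of~$\Gamma'$ with a common endpoint, and hence $\chi(G)=t+N\le4t$. So the algorithm determines~$t$ up to an error $o(t)$. But it is NP-hard to approximate the vertex cover number of cubic graphs within some constant factor greater than one~\cite{AK}.\qed

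\section{Concluding Remarks and Discussion}\label{sec-concl}

\subsection{About the Proof}

In~\cite{AEH}, the structural lemma hands over the auxiliary multigraph, and the task is to show that a given vector lies in its matching polytope. Here the edge multiplicities are unknown, and the matching polytope is also the place where we search for them. Recording a strip by its overlap, and closing it up with extra cliques, are ideas from the work of King and Reed~\cite{KR} on quasi-line graphs. What we add there is a way to control the overlap in strips that are not quasi-line.

The closest earlier result to Lemma~\ref{round} is a theorem of Kahn and Kayll~\cite{KK}. It rounds fractional covers of hypergraphs that put little weight on each triple and satisfy matching polytope conditions on pairs. Our condition~(Q3) is stronger than theirs on triples, and this allows a short deterministic proof. Lemmas~\ref{relax} and~\ref{ramsey} show that so strong a condition costs almost nothing in the absence of rings.

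Rings do need separate treatment. A ring on~$n$ vertices has chromatic number $n/3$, but no pair of its vertices lies in two triads, so $\pi_1\ge n/2-o(n)$ throughout~$\cQ$. The arrangement of cells in Claim~\ref{chain} is of the kind that Chudnovsky and Seymour~\cite{CS} call a worn hex-chain. We did not need their classification of its terms, nor that of antiprismatic graphs.

\subsection{Further Work}

We have not tried to optimise the exponents, and the exhaustive search for rings makes the degree of the running time very large. The weak error term in Theorem~\ref{main} is due to Claim~\ref{packing}, where we can solve only cells of logarithmic size exactly. It would be interesting to know whether a largest family of disjoint triads in a claw-free graph with $\alpha=3$ can be found in polynomial time.

For line graphs, the Goldberg--Seymour Conjecture, proved by Chen, Jing and Zang~\cite{CJZ}, determines the chromatic number to within one in polynomial time. We do not know whether every claw-free graph can be coloured in polynomial time with $\chi+O(1)$ colours.

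\section{Rounding in the Matching Polytope}\label{sec-disc}

It remains to prove Theorem~\ref{disc}. The method of merging matchings along short alternating paths is due to Arora, Frieze and Kaplan~\cite{AFK} for bipartite graphs. Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ} gave a randomised version for general graphs. We may assume that~$n$ is large and that the given functions are linear. We write $w(M)$ for the value of a function~$w$ at the incidence vector of an edge set~$M$.

Let~$q$ be a power of two with $n^2\le q<2n^2$. The multigraph with $\lfloor qx_e\rfloor$ copies of each edge~$e$ has $\chi'_f\le q$. Colour its edges with $q+O(\sqrt q\,)$ colours using Theorem~\ref{edge}, and keep~$q$ colour classes, some of which may be empty. We obtain a list of~$q$ matchings of~$F$. The average of their incidence vectors has $\ell_1$-distance $O(n^2/q+n/\sqrt q\,)=O(1)$ from~$x$.

Next we show how to merge two matchings $M_1,M_2$. Put $\ell=\lceil n^{1/3}\rceil$. Their symmetric difference consists of paths and cycles, with at most~$n$ edges in total. Delete $O(n/\ell)$ of these edges so that each remaining component $K_1,\dots,K_r$ has at most~$\ell$ edges. For $\sigma\in\{-1,1\}^r$, let~$M_\sigma$ consist of $M_1\cap M_2$ together with $K_i\cap M_1$ if $\sigma_i=1$, and $K_i\cap M_2$ if $\sigma_i=-1$. This is a matching. For each given function~$w$,
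\[w(M_\sigma)=\tfrac12\bigl(w(M_1)+w(M_2)\bigr)+\sum_{i=1}^r\sigma_ic_i+O(n/\ell),\]
where $c_i=\frac12\bigl(w(K_i\cap M_1)-w(K_i\cap M_2)\bigr)$, and so $\sum_ic_i^2\le n\ell$.

By Hoeffding's inequality and the union bound, with positive probability independent uniform signs give $|\sum_i\sigma_ic_i|=O(\sqrt{n\ell\log n}\,)$ for all the given functions at once. Such signs can be found in polynomial time by the method of pessimistic estimators~\cite{Rag}.

Now pair up the matchings in our list and merge each pair. This halves the list, and changes the average value of each function by $O(n^{2/3}\sqrt{\log n}\,)$. After $\log q=O(\log n)$ rounds one matching is left, and the total error is $O(n^{2/3}(\log n)^{3/2})=O(n^{0.7})$.\qed

\end{document}
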